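\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbT}{{\mathbb{T}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\bbQ}{{\mathbb{Q}}}
\newcommand{\bbE}{{\mathbb{E}}}
\newcommand{\calI}{{\mathcal I}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cea}{c_e^*(A)}
\newcommand{\dea}{D_e(A)}
\newcommand{\rst}{\,\llcorner\,}
\DeclareMathOperator{\Fl}{Fl}

\allowdisplaybreaks \numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title[Invariant Tori and Front Speed-up]
{Invariant Tori, Front Speed-up, and Diffusion Enhancement by Flows in Three Dimensions}
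\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize geometrically those three-dimensional periodic incompressible flows with non-degenerate stagnation points which speed up reaction-diffusion fronts. The KPP front speed grows linearly in the flow amplitude precisely when sufficiently many tubes, bounded by invariant tori, carry a non-zero flux. For any combustion-type reaction, the speed in a rational direction stays bounded precisely when sufficiently many invariant tori block that direction. The same conditions govern the effective diffusivity. These results rest on a structure theorem: almost every level set of any $H^1$ first integral is a disjoint union of invariant tori. This theorem fails in four dimensions.
\end{abstract}

\maketitle

\section{Introduction} \label{S1}

This paper concerns the speed of fronts for the equation
\begin{equation}\label{1.1}
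T_t+Au\cdot\nabla T=\Delta T+f(T)
\end{equation}
on $\bbR^n$ when the amplitude $A\ge 0$ is large. The flow $u$ is 1-periodic, with
\begin{equation}\label{1.2}
u\in C^{1,\eps}(\bbT^n),\qquad \nabla\cdot u\equiv 0,\qquad \int_{\bbT^n}u\,dx=0.
\end{equation}
The reaction $f\in C^{1,\eps}([0,1])$ is of {\it combustion type}: for some $\theta\in[0,1)$ it vanishes on $[0,\theta]\cup\{1\}$, is positive on $(\theta,1)$, and is non-increasing near 1. It is an {\it ignition} reaction if $\theta>0$, and a {\it KPP} reaction if $\theta=0$ and $f(s)\le f'(0)s$.

Given a unit vector $e$, a {\it pulsating front} is a solution $T(t,x)=\tilde T(x\cdot e-ct,x)$, where $\tilde T$ is 1-periodic in its second argument and tends uniformly to 1 and 0 as the first argument tends to $-\infty$ and $+\infty$. There is a least speed $c=\cea>0$ for which such a front exists, and it is non-decreasing in $f$ \cite{BH,Xin}. Its linear counterpart is the {\it effective diffusivity} $\dea\equiv 1+\|\nabla\chi_A\|_2^2$, where $\chi_A$ is the mean-zero solution on $\bbT^n$ of
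\begin{equation}\label{1.3}
-\Delta\chi_A+Au\cdot\nabla\chi_A=Au\cdot e.
\end{equation}

There are two basic questions. Does $\cea$ tend to infinity with $A$? And does it grow linearly, which is the fastest possible rate? The known answers involve the space of {\it first integrals}
\[
\calI\equiv\{w\in H^1(\bbT^n;\bbR)\,|\,u\cdot\nabla w=0\}.
\]
Building on \cite{BHN2}, Zlato\v s \cite{Z1} proved (see also \cite{EK1}) that for KPP reactions,
\begin{align}
\lim_{A\to\infty}\frac\cea A&=\sup_{\substack{w\in\calI\\ \|\nabla w\|_2^2\le f'(0)\|w\|_2^2}}\frac{\int_{\bbT^n}(u\cdot e)w^2\,dx}{\|w\|_2^2},\label{1.4}\\
\lim_{A\to\infty}\frac\dea{A^2}&=\sup_{w\in\calI}\bigg(\frac{\int_{\bbT^n}(u\cdot e)w\,dx}{\|\nabla w\|_2}\bigg)^2.\label{1.5}
\end{align}
Either limit is positive if and only if $\int(u\cdot e)w\,dx\neq0$ for some $w\in\calI$. As for the first question, $\dea$ is bounded if and only if $u\cdot\nabla\phi=u\cdot e$ has a solution $\phi\in H^1(\bbT^n)$ \cite{FP,RZ}. When $n=2$, this is also the criterion for boundedness of $\cea$, because $\cea$ is comparable to $\sqrt{\dea}$ uniformly in the flow \cite{RZ,Z2}. That comparison is false for $n\ge3$ \cite{Z2}.

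One would like criteria in terms of the streamlines of $u$. Linear speed-up has long been associated with infinite channels \cite{ABP,CKOR,KR}. In two dimensions, El Smaily and Kirsch \cite{EK1} showed that it occurs in some direction exactly when $u$ has an unbounded periodic streamline. In three dimensions they treated a class of flows with ergodic components \cite{EK2}, but to our knowledge no geometric characterization has been available for either question. The obstacle is the low regularity of first integrals. For $n=2$ they are locally functions of one variable, hence continuous away from stagnation points. For $n=3$ they can be discontinuous, a streamline has zero capacity, and nothing obvious prevents a flow with a dense streamline from having many of them.

We answer both questions for three-dimensional flows with {\it non-degenerate stagnation points}, that is,
\begin{equation}\label{1.6}
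\det Du(p)\neq0\qquad\text{whenever } u(p)=0.
\end{equation}
This condition is open and dense. It holds, for instance, for the Kolmogorov flow and for the ABC flow with equal coefficients.

An {\it invariant torus} is a set which is homeomorphic to $\bbT^2$, is a union of streamlines, and has finite area $\calH^2$. A {\it tube} is an open set $U\subseteq\bbT^3$ whose boundary is a union of finitely many disjoint invariant tori. Following Fuglede \cite{Fug}, we call a family of surfaces {\it exceptional} if there is a Borel function $\rho\ge0$ in $L^2(\bbT^3)$ such that $\int_S\rho\,d\calH^2=\infty$ for each $S$ in the family.

\begin{theorem}\label{T.1.1}
Let $n=3$, let $u$ satisfy \eqref{1.2} and \eqref{1.6}, and let $f$ be KPP. The limits \eqref{1.4} and \eqref{1.5} are positive if and only if the boundaries of the tubes $U$ with $\int_Uu\cdot e\,dx\neq0$ form a non-exceptional family. Moreover,
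\begin{equation}\label{1.7}
\lim_{A\to\infty}\frac\dea{A^2}=\inf\|\rho\|_2^2,
\end{equation}
with the infimum over all Borel $\rho\ge0$ such that $|\int_Uu\cdot e\,dx|\le\int_{\partial U}\rho\,d\calH^2$ for each tube $U$, and
\begin{equation}\label{1.8}
\lim_{A\to\infty}\frac\cea A=\inf\frac{f'(0)+\|\rho\|_2^2}\lambda,
\end{equation}
with the infimum over all $\lambda>0$ and continuous $\rho\ge0$ such that for each tube $U$,
\begin{equation}\label{1.9}
\int_U\big(\lambda u\cdot e+\rho^2-\|\rho\|_2^2\big)\,dx\le\int_{\partial U}\rho\,d\calH^2.
\end{equation}
\end{theorem}

{\it Remarks.} 1. A family of surfaces contained in a set of zero volume is exceptional. By the coarea formula, the level sets $\{h=t\}$ of a Lipschitz function, with $t$ in a set of positive measure, are not. Families of the latter kind are provided by KAM theory \cite{Pos}.
\smallskip

2. Non-exceptionality cannot be weakened to positive volume; see Theorem \ref{T.5.1}(ii). Sznitman and Widmayer \cite{SW} have a related example, with a non-constant continuous first integral and none in $H^1$.
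\smallskip

3. The passage from \eqref{1.5} to \eqref{1.7} is modeled on the duality between capacity and the modulus of separating surfaces \cite{Fug,Zie}. The substance of the theorem is that it suffices to use invariant tori.
\smallskip

We turn to the first question. Let $e=k/|k|$ be a {\it rational direction}, with $k\in\bbZ^3$ primitive. Then $u$ is also a flow on the cylinder $M_e\equiv\bbR^3/(\bbZ^3\cap e^\perp)$, whose cross-section is a flat torus of area $|k|$. A {\it wall} is an invariant torus in $M_e$ which separates the two ends of $M_e$. Regarding functions on $\bbT^3$ as periodic functions on $M_e$, we let
\[
m_e\equiv\inf\bigg\{\|\rho\|_{L^2(\bbT^3)}^2\,\bigg|\,\rho\ge0\text{ is Borel and }\int_S\rho\,d\calH^2\ge|k|\text{ for each wall }S\bigg\}.
\]

\begin{theorem}\label{T.1.2}
Let $n=3$, let $u$ satisfy \eqref{1.2} and \eqref{1.6}, let $e$ be rational, and let $f$ be any combustion-type reaction.

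(i) If the walls form an exceptional family, then $\lim_{A\to\infty}\cea=\infty$.

(ii) Otherwise $\sup_{A\ge0}\cea<\infty$.

\noindent Moreover, $m_e=0$ precisely in case (i), and in both cases
\begin{equation}\label{1.10}
\lim_{A\to\infty}\dea=\frac1{m_e}.
\end{equation}
\end{theorem}

{\it Remark.} Thus $\cea$ is bounded if and only if $\dea$ is. The two-dimensional speed-up criterion of \cite{RZ,Z2} therefore extends to three dimensions, although the comparison from which it was derived does not. We do not treat irrational directions.
\smallskip

Both theorems are consequences of the following description of $\calI$. We denote by $\partial^*E$ the essential boundary of $E$, the set of points where $E$ has neither density 0 nor density 1.

\begin{theorem}\label{T.1.3}
Let $u\in C^1(\bbT^3)$ be incompressible and satisfy \eqref{1.6}, and let $w\in\calI$. For almost every $t\in\bbR$, the level set $\partial^*\{w>t\}$ coincides, up to an $\calH^2$-null set, with a union of at most countably many disjoint invariant tori. The tori belonging to different $t$ are disjoint as well.
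\end{theorem}

{\it Remarks.} 1. For regular level sets of smooth first integrals this is classical, and it underlies Arnold's structure theorem for steady Euler flows \cite{AK}. Our planar step, Lemma~\ref{L.2.1}, is close to results on level sets of Lipschitz \cite{ABC} and Sobolev \cite{Nta} functions, and the use of triods comes from these papers. The main new step is Lemma \ref{L.2.3}, where conservation of flux forces the level surfaces to close up.
\smallskip

2. The mean of $u$ is arbitrary here. So the theorem also applies to time-periodic planar flows $v(t,x)$, via $u=(1,v)$.
\smallskip

3. Some hypothesis like \eqref{1.6} is needed, since a rigid rotation of a ball has first integrals with spherical level sets. So is the restriction to three dimensions: Theorem~\ref{T.5.1}(i) gives a flow on $\bbT^4$ with all streamlines dense which maximally enhances diffusion.

\begin{corollary}\label{C.1.4}
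Let $n=3$ and let $u$ satisfy \eqref{1.2} and \eqref{1.6}. Assume that $u$ has a dense streamline in $\bbT^3$, or that its invariant tori are contained in a set of zero volume. Then $\calI$ contains only constants. For each combustion-type $f$ we have $\cea=o(A)$ and $\dea=o(A^2)$ in all directions, and $\cea,\dea\to\infty$ in all rational directions.
\end{corollary}

Theorem \ref{T.1.3} is proved in Section \ref{S2}. The claims about the effective diffusivity are proved in Section \ref{S3}, and those about fronts in Section \ref{S4}. Section \ref{S5} contains the two examples.

\section{Level Sets of First Integrals} \label{S2}

We use standard facts about sets of finite perimeter from \cite{AFP}. For such sets in $\bbR^d$ we have $|D\one_E|=\calH^{d-1}\rst\partial^*E$, and $C^1$ diffeomorphisms preserve essential boundaries. If $W\in H^1_{\rm loc}$ and $G\ge0$ is Borel, then
\begin{equation}\label{2.1}
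\int_\bbR\int_{\partial^*\{W>t\}}G(y,t)\,d\calH^{d-1}(y)\,dt=\int G(y,W(y))|\nabla W(y)|\,dy.
\end{equation}
This follows by applying the usual coarea formula to truncations of $W$.

We start in the plane. Given $W$, a {\it $t$-arc} is a rectifiable simple arc $\alpha$ of positive length such that $\calH^1(\alpha\setminus\partial^*\{W>t\})=0$.

\begin{lemma}\label{L.2.1}
Let $W\in H^1(\bbR^2)$ have compact support. For each $t$ in a set of full measure there are at most countably many disjoint rectifiable Jordan curves $\Gamma_j$ of finite total length, with interiors $\Omega_j$, and signs $\epsilon_j=\pm1$ such that
\begin{equation}\label{2.2}
\one_{\{W>t\}}={\rm const}+\sum_j\epsilon_j\one_{\Omega_j},\qquad |D\one_{\{W>t\}}|=\sum_j\calH^1\rst\Gamma_j.
\end{equation}
Each $t$-arc lies in one of the $\Gamma_j$, and curves belonging to different $t$ are disjoint.
\end{lemma}

\begin{proof}
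For almost every $t$, either $\{W>t\}$ or its complement is a bounded set of finite perimeter. By \cite[Corollary 1]{ACMM} there are then rectifiable Jordan curves satisfying \eqref{2.2}, although they may touch each other in $\calH^1$-null sets. Their subarcs are $t$-arcs, and each $t$-arc meets one of them.

Take smooth $W_i$ with $\|W_i-W\|_{H^1}\le2^{-i}$, and let
\[
\tilde W\equiv\limsup_{i\to\infty}W_i,\qquad \rho\equiv\sum_i\big(|W_{i+1}-W_i|+|\nabla W_{i+1}-\nabla W_i|\big)\in L^2.
\]
Apply \eqref{2.1} with $G=\rho(y)$, and with $G$ the indicator of $\{\tilde W(y)\neq t\}$. We find that for almost every $t$, the function $\rho$ is integrable on $\partial^*\{W>t\}$ and $\tilde W=t$ almost everywhere on this set. For such $t$, the $W_i$ converge in $W^{1,1}$, and so uniformly, on each $t$-arc. Hence $\tilde W=t$ at every point of every $t$-arc. The unions of all $t$-arcs are therefore disjoint for different such $t$.

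A triod is a union of three arcs which share an endpoint and are otherwise disjoint. Any family of disjoint triods in the plane is countable \cite{Moo}. So after discarding countably many $t$, no three $t$-arcs form a triod. If a $t$-arc met $\Gamma_j$ without lying in it, then some subarc would touch $\Gamma_j$ only at an endpoint, and it would form a triod with two subarcs of $\Gamma_j$. Thus each $t$-arc lies in any $\Gamma_j$ it meets. In particular, two intersecting curves would coincide, which \eqref{2.2} excludes.
\end{proof}

In the rest of this section $u$ is as in Theorem \ref{T.1.3}, with flow map $\Phi_s$ and zero set $Z$. The manifold $M$ is either $\bbT^3$ or a cylinder $M_e$. We fix $w\in H^1_{\rm loc}(M)$ with $u\cdot\nabla w=0$, so that $w\circ\Phi_s=w$ almost everywhere, and we let $E_t\equiv\{w>t\}$.

A {\it section} $\Sigma$ is a relatively compact open subset of a smooth surface which is transversal to $u$, is diffeomorphic to an open subset of $\bbR^2$, and lies in a ball of radius $\frac14$. For small $\tau=\tau_\Sigma\in(0,\frac14)$, the map $(s,y)\mapsto\Phi_s(y)$ is a $C^1$ diffeomorphism of $(-\tau,\tau)\times\Sigma$ onto a {\it flow box}. In the box we have $w(\Phi_s(y))=W_\Sigma(y)$, where $W_\Sigma$ is in $H^1$ on a neighborhood of $\bar\Sigma$. We multiply $W_\Sigma$ by a cutoff equal to 1 near $\bar\Sigma$ and apply Lemma \ref{L.2.1}. The components of the sets $\Gamma_j\cap\Sigma$ will be called {\it threads} of level $t$. A thread is relatively closed in $\Sigma$. It is either a Jordan curve (a {\it closed} thread) or an open arc whose closure meets $\partial\Sigma$.

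Fix a countable family of sections whose flow boxes cover $M\setminus Z$ and which includes the particular sections, depending only on $u$, introduced below. Call $t$ {\it regular} if Lemma \ref{L.2.1} applies at $t$ to all of them. Almost every $t$ is regular.

If $y\in\Sigma$ and $\Phi_s(y)\in\Sigma'$, then following nearby orbits defines a local $C^1$ diffeomorphism $h(z)=\Phi_{s(z)}(z)$ from $\Sigma$ to $\Sigma'$, the {\it holonomy}. Since $W_{\Sigma'}\circ h=W_\Sigma$ almost everywhere, $h$ maps $t$-arcs to $t$-arcs. For regular $t$ it thus maps small open subarcs of threads onto open subarcs of threads.

Let $\Lambda_t$ be the union of all orbits which meet a thread of level $t$. By the above, in each flow box $\Lambda_t$ is the disjoint union of the {\it plaques} $(-\tau,\tau)\times\gamma$ over the threads $\gamma$ of level $t$. The plaques form an atlas which makes $\Lambda_t$ a topological surface, and $\Phi$ acts continuously on it. (The topology of this surface may be finer than the one induced from $M$.) Its components are the {\it leaves} of level $t$. They are invariant and at most countable in number, and leaves of different regular levels are disjoint. Since $E_t$ is a product in each flow box and $Z$ is discrete, \eqref{2.2} yields
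\begin{equation}\label{2.3}
|D\one_{E_t}|=\calH^2\rst\Lambda_t.
\end{equation}

Our goal is to show that leaves of finite area are compact. We first examine a point $p\in Z$. The matrix $Du(p)$ is invertible and traceless. So it has no purely imaginary eigenvalues, and its stable and unstable subspaces have dimensions 2 and 1, or 1 and 2. In suitable linear coordinates $(\xi,\eta)$ centered at $p$ and adapted to these subspaces, the functions $Q\equiv|\eta|^2-|\xi|^2$ and $N\equiv|\eta|^2+|\xi|^2$ satisfy
\begin{equation}\label{2.4}
u\cdot\nabla Q\ge\kappa^{-1}N\quad\text{and}\quad|u\cdot\nabla N|\le\kappa\,u\cdot\nabla Q\qquad\text{on }\{N\le10\kappa r\},
\end{equation}
with some $\kappa\ge1$ and a small $r>0$. We make these choices periodically and define the sections
\[
\Sigma_p^\pm\equiv\{Q=\pm r\text{ and }N<8\kappa r\}.
\]
One of them is an annulus and the other a pair of discs. Take a point with $|Q|\le r$ and $N\le5\kappa r$, and follow its orbit forward for as long as $|Q|\le r$. By \eqref{2.4}, $N$ changes by at most $2\kappa r$, and the orbit either converges to $p$ or {\it exits} through $\Sigma_p^+$. In the second case the exit time is locally a $C^1$ function of the initial point. The same holds backward in time with $\Sigma_p^-$.

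\begin{lemma}\label{L.2.2}
For all but countably many regular $t$, no orbit in $\Lambda_t$ converges to a point of $Z$, forward or backward in time.
\end{lemma}

\begin{proof}
The one-dimensional stable and unstable manifolds of the points of $Z$ consist of countably many orbits, and each orbit lies in at most one $\Lambda_t$. We discard these $t$. After possibly reversing time, it remains to consider an orbit in $\Lambda_t$ which converges forward to a point $p$ with a two-dimensional stable manifold.

Let $Y$ be the compact set of points of $\Sigma_p^-\cap\{N\le5\kappa r\}$ which never exit. Our orbit passes through a point $y\in Y$ with $N(y)\le3\kappa r$. Let $\alpha$ be a small $t$-arc through $y$. By the stable manifold theorem, $Y$ lies in a $C^1$ curve, so $\alpha\subseteq Y$ is possible for only countably many $t$. We discard these too. Then $\alpha$ has a subarc $\beta:[0,1]\to\Sigma_p^-$ with $\beta(1)\in Y$ and $\beta([0,1))\cap Y=\emptyset$.

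The exit map is locally a holonomy. Hence it sends $\beta([0,1))$ into a single thread $\gamma\subseteq\Sigma_p^+$, and the image lies in $\{N\le7\kappa r\}$. Let $z$ be a limit point of the exit points of $\beta(\sigma)$ as $\sigma\to1$. Then $z\in\gamma$. The exit times tend to infinity, so the backward orbit of $z$ stays in $\{|Q|\le r,\ N\le7\kappa r\}$ and converges to $p$. Thus $\Lambda_t$ contains an orbit from the one-dimensional unstable manifold of $p$, and such $t$ were discarded.
\end{proof}

From now on, regular values are also required to satisfy the conclusion of Lemma \ref{L.2.2}.

\begin{lemma}\label{L.2.3}
If $t$ is regular, then each leaf $L$ of level $t$ with $\calH^2(L)<\infty$ is a compact surface.
\end{lemma}

\begin{proof}
Let $B_p\equiv\{N<r/2\}$ for $p\in Z$. We choose a periodic and locally finite family $\calF$ of sections $\Sigma$, with compact subsets $K_\Sigma\subset\Sigma$, as follows. It contains the sections $\Sigma_p^+$, with the compact subsets $K_p\equiv\Sigma_p^+\cap\{N\le3\kappa r\}$. It also contains enough discs that each point outside $\bigcup_pB_p$ has the form $\Phi_s(y)$ with $|s|\le\frac12$ and $y\in K_\Sigma$ for some $\Sigma\in\calF$.

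Let $\calT$ be the collection of all threads $\gamma\subseteq L$ which belong to some $\Sigma\in\calF$ and meet $K_\Sigma$. The flow boxes have bounded overlap, so
\begin{equation}\label{2.5}
\sum_{\gamma\in\calT}\calH^1(\gamma)\le C\calH^2(L)<\infty.
\end{equation}

Assume first that $\calT$ is finite. Then the union $K$ of the sets $\gamma\cap K_\Sigma$ is compact in $L$. Each point of $L\setminus\bigcup_pB_p$ is within time $\frac12$ of $K$. By Lemma \ref{L.2.2}, each point of $L\cap B_p$ exits through $K\cap K_p$. By the same lemma, the backward passage time from $K\cap K_p$ to $\Sigma_p^-$ is finite everywhere, and so it is continuous and bounded. Hence $L=\bigcup_{|s|\le s_0}\Phi_s(K)$ for some $s_0$, and $L$ is compact.

Now assume that $\calT$ is infinite. Take $b\in C^1(\bbR^3)$ with $\nabla\times b=u$. The {\it flux} of a closed thread $\gamma$ is
\[
\Fl(\gamma)\equiv\bigg|\oint_\gamma b\cdot dx\bigg|,
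\]
computed on a lift of $\gamma$ to $\bbR^3$. By Stokes' theorem on a cone over $\gamma$, it does not depend on the lift, and
\begin{equation}\label{2.6}
\Fl(\gamma)\le\|u\|_\infty\calH^1(\gamma)^2.
\end{equation}
Call $\gamma\in\calT$ {\it short} if its length is less than $\delta$, a small constant depending only on $u$ and $\calF$. A short thread is closed and bounds a disc in its section. Since $u$ is transversal to this disc, $\Fl(\gamma)>0$.

We claim that each short $\gamma\in\calT$ has a {\it successor}. By this we mean a closed thread $\gamma'\in\calT$, together with a Lipschitz function $s:\gamma\to[\frac14,\infty)$ such that $z\mapsto\Phi_{s(z)}(z)$ is a homeomorphism of $\gamma$ onto $\gamma'$. The cylinder swept out between the two curves is tangent to $u$, so Stokes' theorem then gives
\begin{equation}\label{2.7}
\Fl(\gamma')=\Fl(\gamma).
\end{equation}

To prove the claim, pick $y\in\gamma\cap K_\Sigma$. If $\Phi_1(y)\notin\bigcup_pB_p$, then $\Phi_s(y)\in K_{\Sigma'}$ for some $\Sigma'\in\calF$ and $s\in[\frac12,\frac32]$. Modulo periods, these configurations form a compact set. So for small $\delta$, the corresponding holonomy is defined and injective on $\gamma$, with times at least $\frac14$. The image of $\gamma$ is a Jordan curve made of $t$-arcs, and so it is the desired thread.

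If $\Phi_1(y)\in B_p$, then $\Phi_1(\gamma)\subseteq\{N<r\}$ for small $\delta$. By Lemma \ref{L.2.2}, all points of $\Phi_1(\gamma)$ exit, and they do so through $K_p$. The resulting map from $\gamma$ to $\Sigma_p^+$ is locally a holonomy, and we only need to check that it is injective. If distinct $y_1,y_2\in\gamma$ had the same image, then after relabeling $y_2=\Phi_s(y_1)$ with $s>0$, and the orbit segment from $\Phi_1(y_1)$ to $\Phi_1(y_2)$ would lie in $\{N\le3\kappa r\}$. Both points are in $\Sigma$, so $s\ge\tau_\Sigma$. The set $\bigcup_{1\le s'\le2}\Phi_{s'}(\bar\Sigma)$ is compact and disjoint from $Z$. Hence \eqref{2.4} gives
\[
Q(\Phi_1(y_2))-Q(\Phi_1(y_1))\ge c,
\]
with $c>0$ independent of $\delta$. The left side is at most $C\delta$, which is a contradiction for small $\delta$. The claim is proved.

By \eqref{2.5}, only finitely many threads in $\calT$ are not short, while $\calT$ contains arbitrarily short ones. By \eqref{2.6}, there is then a short $\gamma_0\in\calT$ whose (positive) flux differs from the fluxes of all closed threads in $\calT$ which are not short. By \eqref{2.7}, its successor $\gamma_1$ is short and has the same flux, and we can continue to obtain $\gamma_2,\gamma_3,\dots$. The lengths of these threads are bounded below due to \eqref{2.6}. So \eqref{2.5} shows that some thread $\gamma$ occurs twice.

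There is thus a continuous $s:\gamma\to(0,\infty)$ such that $z\mapsto\Phi_{s(z)}(z)$ is a homeomorphism of $\gamma$ onto itself. It follows that
\[
\bigcup_{s\in\bbR}\Phi_s(\gamma)=\{\Phi_s(z)\,|\,z\in\gamma\text{ and }0\le s\le s(z)\}.
\]
The left side is open in $L$ and the right side is compact. Since $L$ is connected, it equals this set.
\end{proof}

\begin{lemma}\label{L.2.4}
Let $L$ be a compact leaf of a regular level $t$, and let $\nu_L\equiv D\one_{E_t}\rst L$. Then $L$ is an invariant torus. The lift of $\nu_L$ to $\bbR^3$ equals $Dg_L$ for an integer-valued function $g_L$. This function is locally constant off the lift of $L$, and near each point of that lift it takes two consecutive values on the two sides.
\end{lemma}

\begin{proof}
Being compact, $L$ is embedded in $M$. So near any of its points it coincides with the cylinder $(-\tau,\tau)\times\Gamma_j$ over a single curve from Lemma \ref{L.2.1}. By \eqref{2.2} and the disjointness of the curves, $\nu_L$ is there the gradient of $\epsilon_j$ times the indicator of $(-\tau,\tau)\times\Omega_j$. Thus $\nu_L$ is locally the gradient of an integer-valued function, which yields $g_L$.

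The side on which $g_L$ is larger defines a co-orientation of $L$, so $L$ is orientable. For small $s>0$, the map $\Phi_s$ has no fixed points on $L$ and is homotopic to the identity. By the Lefschetz theorem $L$ has Euler characteristic zero, and so it is a torus. It has finite area because it is covered by finitely many plaques.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.1.3}]
Almost every $t$ is regular and such that $E_t$ has finite perimeter in $\bbT^3$. Now apply \eqref{2.3} and Lemmas \ref{L.2.3} and \ref{L.2.4}.
\end{proof}

We will use the above through the next two lemmas. Notice that tubes are invariant, and that they have finite perimeter because their boundaries have finite area.

\begin{lemma}\label{L.2.5}
Let $M=\bbT^3$. For almost every $t$ there are at most countably many tubes $U_j$ such that
\begin{equation}\label{2.8}
D\one_{E_t}=\sum_jD\one_{U_j},\qquad|D\one_{E_t}|=\sum_j\calH^2\rst\partial U_j.
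\end{equation}
Consequently, if $\psi\in L^\infty(\bbT^3)$ has mean zero and a Borel $\rho\ge0$ satisfies $\int_U\psi\,dx\le\int_{\partial U}\rho\,d\calH^2$ for each tube $U$, then
\begin{equation}\label{2.9}
\int_{\bbT^3}\psi w\,dx\le\int_{\bbT^3}\rho|\nabla w|\,dx\qquad\text{for each }w\in\calI.
\end{equation}
\end{lemma}

\begin{proof}
Take $t$ as in the last proof. For each leaf $L$ let $n_L\equiv\nu_L(\bbT^3)$. Then $g_L(x)-n_L\cdot x$ is periodic, so $n_L\in\bbZ^3$. Since $|n_L|\le\calH^2(L)$, only finitely many $n_L$ are non-zero, and their sum is $D\one_{E_t}(\bbT^3)=0$. Let $g$ be either the sum of the $g_L$ with $n_L\neq0$, or a single $g_L$ with $n_L=0$. Then $g$ is a bounded integer-valued function on $\bbT^3$. It is locally constant off finitely many disjoint invariant tori and jumps by one across each of them. On the tori we assign to $g$ the smaller of the two adjacent values. The sets $\{g>a\}$ with $a\in\bbZ$ are then tubes, and each of the tori lies in the boundary of exactly one of them. Collecting the non-trivial ones over all $g$ gives \eqref{2.8}.

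By \eqref{2.8} and the Poincar\'e inequality, $\one_{E_t}-|E_t|=\sum_j(\one_{U_j}-|U_j|)$ in $L^1$. Therefore
\[
\int_{E_t}\psi\,dx=\sum_j\int_{U_j}\psi\,dx\le\int_{\partial^*E_t}\rho\,d\calH^2.
\]
Integration in $t$ and \eqref{2.1} yield \eqref{2.9}.
\end{proof}

Below we write $x_e\equiv x\cdot e$.

\begin{lemma}\label{L.2.6}
Let $M=M_e$ and $a<b$. Assume that $\int_{\{a<w<b\}}|\nabla w|\,dx<\infty$ and that $E_t$ differs from $\{x_e>0\}$ by a set of finite volume for each $t\in(a,b)$. Then for almost every $t\in(a,b)$, some leaf of level $t$ is a wall. In particular, the walls form a non-exceptional family.
\end{lemma}

\begin{proof}
For almost every $t\in(a,b)$ the set $E_t$ has finite perimeter, so all its leaves are tori. The area of $E_t\cap\{x_e=R\}$ is a function of $R$ of bounded variation, with limits $0$ and $|k|$ at $-\infty$ and $+\infty$. Hence $e\cdot D\one_{E_t}(M)=|k|$, and so $e\cdot\nu_L(M)\neq0$ for some leaf $L$. The function $g_L$ is constant for large positive $x_e$ and for large negative $x_e$. So it descends to $M$, and the two constants differ by $e\cdot\nu_L(M)/|k|\neq0$. Thus $L$ separates the ends of $M$.

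If $\rho\in L^2_{\rm loc}(M)$ is non-negative, then by \eqref{2.1} it is locally integrable on $\partial^*E_t$ for almost every $t$. Hence it is integrable on one of these walls.
\end{proof}

\section{Effective Diffusivity Enhancement} \label{S3}

From now on $u$ satisfies \eqref{1.2} and \eqref{1.6}. If $U$ is an invariant set of locally finite perimeter, then $u\cdot D\one_U=0$. In particular, $\int_Uu\cdot\nabla\psi\,dx=0$ for each tube $U$ and each $\psi\in C^1(\bbT^3)$.

\begin{proof}[Proof of \eqref{1.7} and of the first claim in Theorem \ref{T.1.1}]
If $\rho$ is admissible in \eqref{1.7}, then \eqref{2.9} with $\psi=\pm u\cdot e$ gives
\[
\bigg|\int_{\bbT^3}(u\cdot e)w\,dx\bigg|\le\|\rho\|_2\|\nabla w\|_2
\]
for each $w\in\calI$. So \eqref{1.5} yields ``$\le$'' in \eqref{1.7}. On the other hand, integrating \eqref{1.3} over a tube $U$ shows that
\[
A\bigg|\int_Uu\cdot e\,dx\bigg|=\bigg|\int_U\Delta\chi_A\,dx\bigg|\le\int_{\partial U}|\nabla\chi_A|\,d\calH^2.
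\]
Thus $\rho=|\nabla\chi_A|/A$ is admissible, and $\|\rho\|_2^2\le\dea/A^2$. This proves ``$\ge$''.

Suppose that the boundaries of the tubes with $\int_Uu\cdot e\,dx\neq0$ form an exceptional family, and let $\rho$ be as in the definition. Then all positive multiples of $\rho$ are admissible, and the infimum is zero. Conversely, if there are admissible $\rho_i$ with $\|\rho_i\|_2\le2^{-i}$, then $\sum_i\rho_i$ shows that the family is exceptional. Finally, recall that \eqref{1.4} and \eqref{1.5} are positive simultaneously.
\end{proof}

The last argument also shows that $m_e=0$ if and only if the walls form an exceptional family.

\begin{proof}[Proof of \eqref{1.10}]
Let $\Theta\equiv x_e-\chi_A$ on $M_e$. Then $\|\nabla\Theta\|_{L^2(\bbT^3)}^2=\dea$, and by \eqref{1.3} the field $J\equiv\nabla\Theta-Au\Theta$ is divergence-free. So its flux through $\{x_e=R\}$ does not depend on $R$. We average it over $R\in(0,|k|^{-1})$, using that $u$ has zero flux through each of these cross-sections. We find that it equals
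\[
|k|\bigg(1+A\int_{\bbT^3}(u\cdot e)\chi_A\,dx\bigg)=|k|\dea.
\]
Let $S$ be a wall, and let $V$ be the component of $M_e\setminus S$ containing all points with large $x_e$. It is invariant and has finite perimeter. Apply the divergence theorem on $V\cap\{x_e<R\}$, with $R$ large. Since $u\cdot D\one_V=0$, we obtain
\[
|k|\dea\le\int_S|\nabla\Theta|\,d\calH^2.
\]
Therefore $\rho=|\nabla\Theta|/\dea$ is admissible in the definition of $m_e$, and
\begin{equation}\label{3.1}
m_e\le\dea^{-1}\qquad\text{for all }A.
\end{equation}

It remains to prove $m_e\ge D^{-1}$ when $D\equiv\liminf_{A\to\infty}\dea$ is finite. In this case $\chi_A\to\phi$ weakly in $H^1(\bbT^3)$ along a sequence $A\to\infty$ with $\dea\to D$. Dividing \eqref{1.3} by $A$, we see that
\begin{equation}\label{3.2}
w\equiv x_e-\phi\qquad\text{satisfies}\qquad u\cdot\nabla w=0\quad\text{and}\quad\|\nabla w\|_{L^2(\bbT^3)}^2\le D.
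\end{equation}
Translation by $j\in\bbZ^3$ increases $w$ by $j\cdot e$, and these numbers form the group $|k|^{-1}\bbZ$. Hence the integral of $\rho|\nabla w|$ over $\{0<w<|k|^{-1}\}\subseteq M_e$ equals its integral over $\bbT^3$ for any periodic $\rho\ge0$. Together with $\phi\in L^1(\bbT^3)$, this shows that Lemma \ref{L.2.6} applies with $a=0$ and $b=|k|^{-1}$. If $\rho$ is admissible for $m_e$, then that lemma and \eqref{2.1} give
\[
1\le\int_0^{1/|k|}\int_{\partial^*E_t}\rho\,d\calH^2\,dt=\int_{\bbT^3}\rho|\nabla w|\,dx\le\|\rho\|_2\sqrt D.
\]
Thus $m_e\ge D^{-1}$.
\end{proof}

\section{Front Speed-up} \label{S4}

For KPP reactions we have \cite{BHN1}
\begin{equation}\label{4.1}
\cea=\inf_{\lambda>0}\frac{f'(0)+\mu(\lambda;A)}\lambda.
\end{equation}
Here $\mu=\mu(\lambda;A)$ is the unique number for which there is a periodic $\varphi>0$ such that
\begin{equation}\label{4.2}
\Psi\equiv e^{-\lambda x_e}\varphi\qquad\text{solves}\qquad\Delta\Psi-Au\cdot\nabla\Psi=\mu\Psi.
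\end{equation}
The periodic field $q\equiv\nabla\ln\Psi=\nabla\ln\varphi-\lambda e$ satisfies
\begin{equation}\label{4.3}
\nabla\cdot q+|q|^2-Au\cdot q=\mu.
\end{equation}
Integration over $\bbT^3$ gives $\mu=\|q\|_2^2\ge0$, and evaluation at a maximum of $\varphi$ gives $\mu\le\lambda^2+\lambda A\|u\|_\infty$.

\begin{proof}[Proof of \eqref{1.8}]
Integrating \eqref{4.3} over a tube $U$, we get
\[
\int_U\big(\lambda Au\cdot e+|q|^2-\|q\|_2^2\big)\,dx=-\int_U\nabla\cdot q\,dx\le\int_{\partial U}|q|\,d\calH^2.
\]
So the pair $(\lambda A,|q|)$ satisfies \eqref{1.9}. By \eqref{4.1}, the infimum in \eqref{1.8} is then at most $\cea/A$ for each $A>0$.

Conversely, let $(\lambda,\rho)$ satisfy \eqref{1.9} and let $w\in\calI$ be bounded. We apply \eqref{2.9} to $w^2\in\calI$, with $\psi=\lambda u\cdot e+\rho^2-\|\rho\|_2^2$. Since $\rho|\nabla w^2|\le\rho^2w^2+|\nabla w|^2$, we obtain
\[
\lambda\int_{\bbT^3}(u\cdot e)w^2\,dx\le\|\rho\|_2^2\|w\|_2^2+\|\nabla w\|_2^2.
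\]
This extends to all $w\in\calI$ by truncation. Now \eqref{1.4} yields ``$\le$'' in \eqref{1.8}.
\end{proof}

Each combustion-type reaction lies between an ignition one and a KPP one. It therefore suffices to prove Theorem \ref{T.1.2}(i) for the former and Theorem \ref{T.1.2}(ii) for the latter.

\begin{proof}[Proof of Theorem \ref{T.1.2}(i)]
Let $f$ be an ignition reaction and assume that $c=\cea$ is bounded along a sequence $A\to\infty$. We will show that the walls are non-exceptional. Let $T$ be the pulsating front and $\calC\equiv[0,1]^3$. Then $T_t>0$ \cite{BH}, and
\begin{equation}\label{4.4}
\int_\bbR\int_\calC f(T)\,dx\,dt=1,\qquad\int_\bbR\int_\calC|\nabla T|^2\,dx\,dt\le\frac12.
\end{equation}
These are obtained by integrating the equation for $\tilde T$ against 1 and $\tilde T$; see \cite[(3.3), (3.4)]{Z2}, where the dimension plays no role.

Fix $\theta<\zeta<\xi<1$ and let $\bar T(t)\equiv\int_\calC T(t,x)\,dx$. As in \cite{Z2}, the Poincar\'e inequality shows that $\int_\calC(f(T)+|\nabla T|^2)\,dx$ is bounded below by a positive constant whenever $\bar T(t)\in[\zeta,\xi]$. So by \eqref{4.4}, we can shift time to get $\bar T\le\zeta$ for $t\le0$ and $\bar T\ge\xi$ for $t\ge t_0$, with $t_0$ independent of $A$.

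Pick $j_0\in\bbZ^3$ with $j_0\cdot e=|k|^{-1}$, and let $t_1\equiv(c|k|)^{-1}$. Then $T$ is a function on $\bbR\times M_e$ and $T(t+t_1,x+j_0)=T(t,x)$. The cubes $\calC+mj_0$ with $m\in\bbZ$ tile $M_e$. Let
\[
v_A\equiv\frac1{t_1}\int_0^{t_1}T(t,\cdot)\,dt.
\]
We have $0\le v_A\le1$, and \eqref{4.4} gives $\|\nabla v_A\|_{L^2(M_e)}^2\le c|k|/2$. The average of $v_A$ over $\calC+mj_0$ is at most $\zeta$ for $m\ge1$, and at least $\xi$ for $m\le-t_0c|k|$. Averaging \eqref{1.1} in time shows that
\[
|Au\cdot\nabla v_A-\Delta v_A|\le\|f\|_\infty+c|k|.
\]
So a subsequence converges weakly in $H^1_{\rm loc}(M_e)$ to a function $v$ with $u\cdot\nabla v=0$ and $\nabla v\in L^2(M_e)$. Its averages are at most $\zeta$ on all cubes with large positive $m$, and at least $\xi$ on all cubes with large negative $m$.

Let $\zeta<a<b<\xi$. Summing the Poincar\'e inequality over the cubes, we find that the sets $\{v>a,\ x_e>0\}$ and $\{v<b,\ x_e<0\}$ have finite volume. Hence so does $\{a<v<b\}$, and $\nabla v$ is integrable on it. Thus Lemma \ref{L.2.6} applies to $w=-v$ and the interval $(-b,-a)$.
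\end{proof}

Part (ii) is the place where the compactness of leaves matters most. It lets us construct a first integral which cuts off the exponential growth of $\Psi$.

\begin{proof}[Proof of Theorem \ref{T.1.2}(ii)]
Let $f$ be KPP and $m_e>0$. By \eqref{3.1}, $\dea$ is bounded, so there is $w$ as in \eqref{3.2}. Almost every level of $w$ contains a wall. Let $L$ be one of them, of level $a$, and let $V$ be the component of $M_e\setminus L$ containing all points with large $x_e$. Pick $j\in\bbZ^3$ with $j\cdot e>0$ so large that $\bar V+j\subseteq V$. Define
\[
F(s)\equiv\min\bigg\{1,\frac{(s-a)_+}{j\cdot e}\bigg\},\qquad g\equiv F(w)\one_V+(1-F(w))\one_{V+j}.
\]
Almost every point with respect to $\calH^2$ is a Lebesgue point of $w$, and at Lebesgue points in $\partial^*E_t$ the value of $w$ is $t$. So $F(w)=0$ on $L$ and $F(w)=1$ on $L+j$, up to $\calH^2$-null sets. The product rule in $BV$ now gives
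\[
\nabla g=\one_{V\setminus(V+j)}\nabla F(w).
\]
Thus $0\le g\le1$, $u\cdot\nabla g=0$, and $\nabla g\in L^2(M_e)$. For some $R_0$ we also have $g=0$ on $\{x_e<-R_0\}$ and $g=1$ on $\{x_e>R_0\}$.

By \eqref{4.1}, it suffices to bound $\mu(1;A)$. Assume instead that $\mu_i\equiv\mu(1;A_i)\to\infty$, which forces $A_i\to\infty$. Let $\Psi_i$ be from \eqref{4.2}, with $\lambda=1$ and $\max\varphi=1$, so that $\Psi_i\le e^{-x_e}$. Multiplying \eqref{4.2} by $g^2\Psi_i$ and integrating over $M_e$, we get
\[
\|\nabla(g\Psi_i)\|_2^2+\mu_i\|g\Psi_i\|_2^2=\|\Psi_i\nabla g\|_2^2.
\]
The right side is bounded, so $g\Psi_i\to0$ in $L^2$. Since $\nabla g=0$ almost everywhere on $\{g=0\}$, the right side then tends to zero by dominated convergence. Hence $g\Psi_i\to0$ in $H^1(M_e)$. The same is true for the smooth non-negative functions
\[
H_i\equiv e^{\Delta/A_i}(g\Psi_i).
\]
After passing to a subsequence, $\sum_i(H_i+|\nabla H_i|)\in L^2(M_e)$. By \eqref{2.1}, for almost every $t$ this sum is locally integrable on all the sets $\partial^*E_{t+j'\cdot e}$ with $j'\in\bbZ^3$. Take a wall which is a leaf of such a level $t$, and translate it by a lattice vector. We obtain a wall $S\subseteq\{x_e>R_0+1\}$, made of plaques, such that
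\begin{equation}\label{4.5}
\lim_{i\to\infty}\int_S(H_i+|\nabla H_i|)\,d\calH^2=0.
\end{equation}
We will show that this is impossible. Below, $c_0,c_1,c_2>0$ may depend on $S$ but not on $i$.

The function $\Psi_i$ is a subsolution which tends to zero as $x_e\to\infty$. So its supremum over the side of $S$ containing the points with large $x_e$ is at most its maximum over $S$. That side contains a fixed half-cylinder, and $\max\varphi=1$. Hence there are $x_i\in S$ with $\Psi_i(x_i)\ge c_0$.

We next propagate this bound along the streamline of $x_i$. Lift everything to $\bbR^3$, and let
\[
dX_t=-A_iu(X_t)\,dt+\sqrt2\,dB_t,\qquad X_0=x_i.
\]
Take $s\in[1,2]$, and let $t\equiv s/A_i$ and $z\equiv\Phi_{-s}(x_i)$. Since $\mu_i\ge0$, we have
\[
c_0\le\Psi_i(x_i)=e^{-\mu_it}\,\bbE\Psi_i(X_t)\le\bbE\Psi_i(X_t).
\]
Gronwall's inequality gives $|X_t-z|\le C\max_{[0,2/A_i]}|B|$. Together with $\Psi_i\le e^{-x_e}$, this shows that the event $|X_t-z|>RA_i^{-1/2}$ contributes at most $c_0/2$ to the last expectation if $R$ is a large enough constant. The density of $X_t$ is at most $Ct^{-3/2}$ by Nash's argument \cite{Nash}, which is unaffected by incompressible drifts. Therefore
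\[
A_i^{3/2}\int_{|x-z|\le RA_i^{-1/2}}\Psi_i\,dx\ge c_1.
\]
For large $i$ we have $g=1$ on this ball, and the kernel of $e^{\Delta/A_i}$ centered at $z$ is bounded below on it by a constant times $A_i^{3/2}$. We conclude that
\begin{equation}\label{4.6}
H_i(\Phi_{-s}(x_i))\ge c_2\qquad\text{for all }s\in[1,2]\text{ and all large }i.
\end{equation}

Along a subsequence, the points $\Phi_{-3/2}(x_i)$ converge in $S$. So they eventually lie in a fixed set $(-\tau,\tau)\times\alpha\subseteq S$, where $\alpha$ is a compact subarc of a thread and $\tau<\frac14$. By \eqref{4.6}, each arc $\Phi_s(\alpha)$ with $|s|<\tau$ contains a point at which $H_i\ge c_2$. Hence
\[
\int_{\Phi_s(\alpha)}(H_i+|\nabla H_i|)\,d\calH^1\ge c_2\min\{1,\calH^1(\Phi_s(\alpha))\}.
\]
Integration in $s$ contradicts \eqref{4.5}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C.1.4}]
Assume that $w\in\calI$ is not constant. By \eqref{2.8}, there is then a tube $U$ with $0<|U|<1$. Both $U$ and the complement of $\bar U$ are non-empty, open, and invariant, so no streamline is dense. If all invariant tori lay in a Borel set $N$ of zero volume, then Theorem \ref{T.1.3} and \eqref{2.1} would give $\int_{\bbT^3}|\nabla w|\,dx=\int_N|\nabla w|\,dx=0$. So under either hypothesis $\calI$ contains only constants. The upper bounds now follow from \eqref{1.4}, \eqref{1.5}, and monotonicity in $f$.

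If $e=k/|k|$ and $m_e>0$, take $w$ from \eqref{3.2}. The real and imaginary parts of $e^{2\pi i|k|w}$ belong to $\calI$, so $\nabla w=0$. This is impossible because $\nabla w$ has mean $e$. Hence $m_e=0$, and Theorem \ref{T.1.2} applies.
\end{proof}

\section{Two Examples} \label{S5}

The flows in this section have a non-zero mean $\bar u$. In that case $u$ is replaced by $u-\bar u$ on the right side of \eqref{1.3}, and \eqref{1.5} holds with the same replacement \cite[Theorem 2.1]{Z1}. So does \eqref{1.7}, with the proof given above. The construction uses skew products in the manner of Furstenberg \cite{Fur}. Similar flows appear in \cite{CKRZ,SW}.

\begin{theorem}\label{T.5.1}
(i) There is a real-analytic incompressible flow on $\bbT^4$ such that every streamline is dense and $\lim_{A\to\infty}\dea/A^2>0$ for some $e$.

(ii) There is a real-analytic incompressible flow on $\bbT^3$ without stagnation points such that $\bbT^3$ is a disjoint union of invariant tori, some tube $U$ satisfies $\int_U(u-\bar u)\,dx\neq0$, and yet $\dea=o(A^2)$ for all $e$.
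\end{theorem}

\begin{proof}
Let $d=3$ in (i) and $d=2$ in (ii). For each non-zero $a\in\bbQ^d$ and each $l\ge1$, we choose a real mean-zero trigonometric polynomial $G_{a,l}$ on $\bbT^d$ with $a\cdot\nabla G_{a,l}=0$ and $\|G_{a,l}\|_2\le2^{-l-3}$, as follows.

If $d=3$, we let
\[
G_{a,l}(y)\equiv\frac1\sigma\sum_m\frac{e^{2\pi im\cdot y}}{|m|^2},\qquad\sigma\equiv\sum_m\frac1{|m|^2},
\]
with both sums over $m\in\bbZ^3\cap a^\perp$ such that $0<|m|\le R$. This lattice has rank two, so $\sigma\to\infty$ as $R\to\infty$. Since $\|\nabla G_{a,l}\|_2^2=4\pi^2/\sigma$, we can arrange $\|G_{a,l}\|_{H^1}\le2^{-l-3}$, while $G_{a,l}(0)=1$.

If $d=2$, we let $G_{a,l}(y)\equiv P(m\cdot y)$ for some non-zero $m\in\bbZ^2\cap a^\perp$. Here $P$ has mean zero, $|m|\,\|P'\|_1\le2^{-l-3}$, and $\|P'\|_2\ge1$. For instance, $P'$ can be a small multiple of a high-order Fej\'er kernel minus its mean.

By Baire's theorem, there are $\alpha\in\bbR^d$ with rationally independent components and non-zero $a_l\in\bbQ^d$ such that, with $G_l\equiv G_{a_l,l}$,
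\[
|\alpha-a_l|\Big(1+\sup_{|{\rm Im}\,y|\le1}|\nabla G_l(y)|\Big)\le2^{-l}\qquad\text{for all }l.
\]
After passing to a subsequence, no two $a_l$ are parallel. Let $G\equiv\sum_lG_l$. Then $v\equiv\alpha\cdot\nabla G=\sum_l(\alpha-a_l)\cdot\nabla G_l$ is real-analytic. Also $\|G\|_2\le\frac18$, so $\int_{\bbT^d}\cos2\pi G\,dy>0$.

Let $\varrho(x)\equiv1+\frac12\cos2\pi x$, and let $X\equiv\int_0^x\varrho$ be a new coordinate on $\bbT$. Define
\[
u(y,X)\equiv\bigg(\frac\alpha{\varrho(x)},v(y)\bigg).
\]
This flow is analytic and incompressible, with $\bar u=(\alpha,0)$. In the coordinates $(y,x)$ it is a time change of the skew product $(\alpha,v(y))$, and so functions of $x-G(y)$ are invariant. If $F$ is even and 1-periodic, then
\begin{equation}\label{5.1}
\int(u-\bar u)\cdot\bar u\,F(x-G(y))\,dy\,dX=-\frac{|\alpha|^2}2\int_\bbT F(s)\cos2\pi s\,ds\int_{\bbT^d}\cos2\pi G\,dy.
\end{equation}

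(i) Here $G\in H^1$, so $\cos2\pi(x-G(y))\in\calI$. By \eqref{5.1} and \eqref{1.5}, the limit of $\dea/A^2$ is positive for $e=\bar u/|\bar u|$. On the other hand, $G$ is unbounded because its Fourier coefficients are non-negative and have an infinite sum.

If some orbit of the skew product were not dense, then by \cite{Fur} there would be an integer $m\neq0$ and a continuous unimodular $\psi$ with $\alpha\cdot\nabla\psi=2\pi imv\psi$. By ergodicity of the linear flow, $\psi$ is a constant multiple of $e^{2\pi imG}$. So locally $e^{2\pi imG}=e^{2\pi ih}$ with a continuous $h\in H^1$. The integer-valued $H^1$ function $mG-h$ is constant, which contradicts the unboundedness of $G$.

(ii) Here $G$ is continuous and $G(\cdot,0)$ has bounded variation. So each graph $\{x=G(y)+c\}$ is swept out in bounded time by a rectifiable closed curve, and it is an invariant torus. By \eqref{5.1}, the tube $U\equiv\{\cos2\pi(x-G(y))>0\}$ has the required non-zero flux.

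The skew product is ergodic on each graph, so any $w\in\calI$ has the form $F(x-G(y))$. Its Fourier coefficients in $x$ are $\hat F(m)e^{-2\pi imG}$, and they belong to $H^1(\bbT^2)$. If $\hat F(m)\neq0$ for some $m\neq0$, then continuity of $G$ yields $G\in H^1$. But the $G_l$ have disjoint spectra and $\|\nabla G_l\|_2\ge1$. Hence $\calI$ contains only constants, and \eqref{1.5} finishes the proof.
\end{proof}

\end{document}
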